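# Hyperautomata nonemptiness is undecidable: a proof by one regular expression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonakdarpour and Sheinvald proved that nonemptiness of finite-word hyperautomata is undecidable, by a three-variable encoding of Post's correspondence problem. We give a short proof directly from the halting problem. It uses two variables, and the automaton is a single regular expression with two summands. Separate sections treat the exact degree of undecidability and the decidable quantifier prefixes, where we correct a PSPACE bound.

## 1. The theorem and earlier proofs

The *convolution* $w_1\otimes\dots\otimes w_k$ of words over $\Sigma$ is obtained by padding them on the right with $\#$ to the length of the longest, and reading them column by column.

A *finite-word hyperautomaton* (NFH) consists of a quantifier prefix $Q_1x_1\cdots Q_kx_k$ and a finite automaton $A$ over $(\Sigma\cup\{\#\})^k$. It accepts a nonempty set $S\subseteq\Sigma^*$ if

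$$Q_1x_1\in S\ \cdots\ Q_kx_k\in S:\quad x_1\otimes\dots\otimes x_k\in L(A).$$

As in [1], the empty set is excluded. The *nonemptiness problem* asks whether a given NFH accepts some set. Its undecidability is Theorem 4 of [1]. We prove the following stronger form.

**Theorem 1.** *From a Turing machine $M$ one can compute an NFH with prefix $\forall x\exists y$ that accepts a finite set if $M$ halts on the blank tape, and accepts no set otherwise. Hence nonemptiness is undecidable, whether or not the sets are required to be finite.*

### Earlier proofs

- Bonakdarpour and Sheinvald [1] adapt a proof of Finkbeiner and Hahn [2] for HyperLTL. They reduce from Post's correspondence problem, using two-level letters, marked domino boundaries and shift buffers. Their prefix is $\forall\exists\exists$. The result is quoted for $\forall\exists$ in [1, §6.4] and [4], but the construction uses the third variable.
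- The simplest related argument I know is that of Beutner et al. [3, Lemma 3.10] for HyperLTL. It requires that an initial configuration be present and that every configuration have a successor. It adapts to NFH, but it needs an extra variable for the initial configuration, and its models are in general infinite.
- The two-variable case can be deduced from stronger theorems. Examples are the undecidability of termination for non-length-increasing string rewriting [5], and the $\Sigma^1_1$-completeness of the existence of an infinite path in an automatic successor tree [6]. Such a deduction leaves the work to the cited theorem.

### What is new

The contribution is the proof. Each simulated step deletes one trailing blank, and only a halted machine may restart on a fresh tape. Every infinite walk must then pass through initial configurations, simply because lengths cannot decrease forever.

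This removes the third variable, and no check that a word is a well-formed configuration is needed. The only undecidability result used is that of the halting problem.

Encoding machine steps as rewriting rules is classical, and clocks and restarts are familiar from the study of termination. The reading of $\forall\exists$ as an infinite walk appears in [4].

## 2. Proof of Theorem 1

**The machine.** Let $M$ be deterministic, with one tape that is infinite to the right. It has tape alphabet $\Gamma$, blank $\square$, state set $Q$, start state $s$, and a halting state $h\ne s$ with no instructions. To *halt* means to reach $h$. A machine that tries to leave the tape gets stuck.

Put $\Sigma=\Gamma\sqcup Q$. As usual, write a configuration with the state just before the scanned cell, and use the following rules, for all $c\in\Gamma$:

- $qa\to bp$, if in state $q$ reading $a$ the machine writes $b$, enters $p$ and moves right;
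- $cqa\to pcb$, if it does the same but moves left;
- $ch\to hc$.

Write $x\vdash y$ if $y$ arises by applying one rule to a factor of $x$. Starting from $s\square^n$, the rules follow the computation of $M$ as long as it stays within $n$ cells. If $h$ appears, they move it to the front. Thus

$$M\text{ halts}\iff s\square^n\vdash^* w\ \text{ for some } n \text{ and some } w\in h\Sigma^*.\tag{1}$$

**The hyperautomaton.** Let $\Delta=\{(a,a):a\in\Sigma\}$, and let $P$ be the finite set of words $l\otimes r$ for the rules $l\to r$. Take the prefix $\forall x\exists y$ and an automaton for

$$\boxed{\ \Delta^*\,P\,\Delta^*\,(\square,\#)\ \ +\ \ (h,s)\,(\Sigma\times\{\square\})^*\,(\#,\square)^*\ }$$

All rules preserve length. So the automaton accepts $x\otimes y$ exactly when $(x,y)$ is one of the following:

- a **step**: $x=x'\square$ and $x'\vdash y$;
- a **restart**: $x\in h\Sigma^*$, $y\in s\square^*$ and $|y|\ge|x|$.

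**If $M$ halts, a finite set is accepted.** By (1), there is a derivation $s\square^n=c_0\vdash\dots\vdash c_t\in h\Sigma^*$. Put $x_i=c_i\square^{t-i}$. Each $(x_i,x_{i+1})$ is a step, and $(x_t,x_0)$ is a restart. So $\{x_0,\dots,x_t\}$ is accepted.

**If a set is accepted, $M$ halts.** The set is nonempty and each of its words has a successor in it. So there is an infinite walk made of steps and restarts. Steps shorten the word, so the walk restarts infinitely often. Between two consecutive restarts, it goes by steps through words $x_0,\dots,x_t$ with $x_0\in s\square^*$ and $x_t\in h\Sigma^*$. Restoring the deleted blanks gives

$$x_0\vdash x_1\square\vdash x_2\square^2\vdash\dots\vdash x_t\square^t.$$

By (1), $M$ halts. ∎

For example, a machine with rules $s\square\to ap$ and $p\square\to bh$ gives the cycle

$$s\square^6,\quad ap\square^4,\quad abh\square^2,\quad ahb\square,\quad hab,\quad s\square^6.$$

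This completes the proof of the main theorem. It depends on nothing below.

## 3. Consequences

**Corollary 2.** *Nonemptiness is undecidable for every fixed prefix in which some $\forall$ precedes some $\exists$, even over a two-letter alphabet. Universality is undecidable for the dual prefixes, and containment is undecidable.*

This includes the prefixes $\forall\exists\exists$ and $\exists\forall\forall$ of [1], and so covers all its undecidability results.

*Proof.* Use the two designated variables as $x$ and $y$. Let the automaton ignore the other tracks, and any trailing columns in which both $x$ and $y$ are padded. The other quantifiers are vacuous because $S\neq\emptyset$.

For a binary alphabet, replace the letters in the expression by distinct blocks of $d$ bits, and $\#$ by $\#^d$. The quantifier $\forall x$ forces every word of an accepted set to be an encoding.

Complementing the automaton and dualizing the prefix turns emptiness into universality. Finally, emptiness is containment in an NFH that accepts nothing. ∎

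Changing the restart gives the exact degree of undecidability. The lower bound also follows from [6].

**Proposition 3.** *Nonemptiness is $\Sigma^1_1$-complete, already for $\forall x\exists y$.*

*Proof.* Acceptance is an arithmetical property of $S$, so nonemptiness is in $\Sigma^1_1$.

By Kleene's normal form [7, Ch. 16], every $\Sigma^1_1$ set reduces to the question whether a computable prefix-closed tree $T\subseteq\mathbb N^*$ has an infinite branch. Code $(k_1,\dots,k_r)$ as $0^{k_1}1\cdots0^{k_r}1$. Let $M$ halt on $u\in\{0,1\}^*$ exactly when $u$ codes a node of $T$, leaving the tape as it found it.

Add the rule $h\to h$, so that surplus blanks can be deleted. Steps now lead from some $su\square^n$ to $hu'$, with $u'\in\{0,1\}^*$, exactly when $u'=u$ and $u$ codes a node. Replace the second summand by

$$(h,s)\,\{(0,0),(1,1)\}^*\,(\#,0)^*\,(\#,1)\,(\#,\square)^*.$$

The restarts are now the pairs $(hu,\ su0^k1\square^n)$.

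An infinite branch yields an infinite walk, whose words form an accepted set. Conversely, an accepted set yields an infinite walk, which restarts infinitely often. The inputs produced by these restarts all code nodes of $T$, each a child of the previous one. ∎

## 4. The remaining prefixes

The prefixes not covered by Corollary 2 have the form $\exists^m\forall^\ell$. We give short proofs for these too, which completes the classification by prefix. Let $N$ be the size of the NFH, with transitions listed explicitly as in [1].

**Theorem 4.** *For prefixes $\exists^m\forall^\ell$, nonemptiness is:*

- *(a) NL-complete if $m=0$ or $\ell=0$;*
- *(b) PSPACE-complete if $\ell\ge1$ is fixed and $m$ varies, or if $m\ge2$ is fixed and $\ell$ varies;*
- *(c) complete for $\mathrm{SPACE}(2^{O(\log^2N)})$ under polynomial-time reductions if both vary.*

Part (a) is [1, Theorem 5]. Theorem 6 of [1] claims PSPACE-completeness even when both parameters vary. By (c) and the space hierarchy theorem, that claim is false. Its proof treats $m^\ell$ as polynomial in $N$, whereas the transition count only bounds $2^\ell$.

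The small-model argument below, and the use of universal variables to hold an address, come from [1, 2].

### Upper bounds and part (a)

Assume $m\ge1$, adding a vacuous quantifier if necessary. If a set is accepted with existential witnesses $w_1,\dots,w_m$, then so is $\{w_1,\dots,w_m\}$. Writing $[m]=\{1,\dots,m\}$, nonemptiness therefore means that there are words with

$$w_1\otimes\dots\otimes w_m\otimes w_{b_1}\otimes\dots\otimes w_{b_\ell}\in L(A)\quad\text{for all }b\in[m]^\ell.\tag{2}$$

Guess the witnesses column by column, and run one copy of $A$ for each $b$.

If two witnesses differ in some column, then (2) requires at least $2^\ell$ different transition labels. So if $2^\ell>N$, all witnesses must be equal and one copy suffices. Otherwise there are $m^\ell\le N^{\log_2 m}$ copies. This number is at most $2^{\log_2^2N}$, and it is polynomial if $m$ or $\ell$ is fixed. Savitch's theorem gives the upper bounds in (b) and (c).

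For a purely universal prefix, we seek an accepting path with labels $(a,\dots,a)$, $a\in\Sigma$. For a purely existential prefix, we seek an accepting path that spells a convolution. This means that no label is all $\#$, and that on each track $\#$ is followed only by $\#$, which can be checked on consecutive transitions. Both searches are in NL. Hardness holds because the one-variable case is ordinary automaton nonemptiness.

### Hardness in (b)

Deciding whether a list of finite automata accept a common word is PSPACE-complete [8]. Choose the varying parameter just large enough that $m^\ell$ is at least the length of the list. Index the automata as $A_b$, $b\in[m]^\ell$, repeating some if necessary.

Take their disjoint union and replace each label $a$ by $(a,\dots,a)$. From a new, nonaccepting initial state, let the label $(1,\dots,m,b_1,\dots,b_\ell)$ lead to the initial state of $A_b$.

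Then (2) holds exactly when there is a word $w$, accepted by every $A_b$, such that $w_i=iw$ for all $i$. The construction has polynomial size.

### Hardness in (c)

Fix a language $K$ in the class. Let $M$ reach $h$ exactly on the inputs in $K$, using space $2^{O(\log^2n)}$ on inputs of length $n$.

Given an input $z$ of length $n$, choose $k=O(\log n)$ and $m=2^k$ so that all configurations fit in words of length $W=m^k=2^{k^2}$. Use the notation of §2, and call a letter of $\Sigma^2$ a *cell*. Then $z\in K$ exactly when there is a nonempty sequence of rows, of $W$ cells each, such that:

- **(H)** Every row lies in $\Delta^*P\Delta^*$. The top track of the first row lies in $sz\square^*$, and the bottom track of the last lies in $h\Sigma^*$.
- **(V)** The bottom track of each row equals the top track of the next.

A *listing* is a string of rows, each ended by a separator, in which every cell is preceded by an address of $k$ digits from $[m]$. For addresses $b,b'$, the test $T(b,b')$ checks that:

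1. the string is a listing whose rows satisfy (H);
2. each of $b,b'$ occurs exactly once as an address in each row, and their relative order is the same in all rows;
3. condition (V) holds for the cells with address $b$.

Condition 2, taken over all pairs, says that every row carries all $W$ addresses in one common order. So some string passes all the tests exactly when $z\in K$.

A single automaton, independent of $b$ and $b'$, can perform the test if it receives two extra bits at the $j$-th digit of each address. These bits say whether the digit equals $b_j$ and whether it equals $b'_j$. The automaton stores $j$, a state of an automaton for (H), and a bounded number of letters and flags. It has polynomially many states.

Quantifiers supply the bits. For a string $u$, let $u^{(i)}$ result from replacing the digit $i$ by $1$ and every other address digit by $0$. Take the prefix $\exists^m\forall^{2k}$, and allow only these labels:

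- $(a,\dots,a)$, where $a$ is a cell or the separator;
- $(e_d,\beta)$, where $e_d\in\{0,1\}^m$ is the $d$-th unit vector and $\beta\in\{0,1\}^{2k}$.

At the $j$-th digit of an address, the test automaton reads $(e_d,\beta)$ as the digit $d$ with the extra bits $\beta_j$ and $\beta_{k+j}$.

The labels force the witnesses to be $u^{(1)},\dots,u^{(m)}$ for some string $u$. When the universal variables take the values

$$u^{(b_1)},\dots,u^{(b_k)},u^{(b'_1)},\dots,u^{(b'_k)},$$

the automaton performs $T(b,b')$ on $u$. Thus (2) says that $u$ passes all the tests. There are $m4^k+O(1)$ labels, each of length $m+2k$, so the reduction takes polynomial time. ∎

**Remark.** Each transition inspects at most two bits of $\beta$. If labels may contain wild cards, the same reduction therefore has polynomial size with $m=2$ and $k$ polynomial in $n$. Together with the simulation by $m^\ell$ copies, this reproves the EXPSPACE-completeness in [1, Theorem 11].

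## References

1. B. Bonakdarpour and S. Sheinvald. *Finite-word hyperlanguages.* arXiv:2201.01670, 2022. Conference version: LATA 2021. Numbering refers to the arXiv version.
2. B. Finkbeiner and C. Hahn. *Deciding hyperproperties.* CONCUR 2016. arXiv:1606.07047.
3. R. Beutner, D. Carral, B. Finkbeiner, J. Hofmann and M. Krötzsch. *Deciding hyperproperties combined with functional specifications.* LICS 2022. arXiv:2205.15138.
4. H. Frenkel and S. Sheinvald. *Realizable and context-free hyperlanguages.* GandALF 2022. arXiv:2209.10306.
5. A.-C. Caron. *Linear bounded automata and rewrite systems: influence of initial configurations on decision properties.* TAPSOFT 1991, LNCS 493, 74–89.
6. D. Kuske and M. Lohrey. *Some natural decision problems in automatic graphs.* Journal of Symbolic Logic 75(2), 678–710, 2010.
7. H. Rogers, Jr. *Theory of Recursive Functions and Effective Computability.* McGraw-Hill, 1967.
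8. D. Kozen. *Lower bounds for natural proof systems.* FOCS 1977, 254–266.
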